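\documentclass[11pt, reqno]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Divergent Corner Averages along Sequences Good for Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sequence of integers $a(n)$ is \textit{good for 2-convergence of powers} if the averages of $T^{k_1a(n)}f_1\cdot T^{k_2a(n)}f_2$ converge in $L^2$ for every measure preserving transformation $T$, all bounded $f_1,f_2$, and all nonzero integers $k_1,k_2$. A problem of Frantzikinakis asks for a proof that the averages of $T^{a(n)}f_1\cdot S^{a(n)}f_2$ then converge for any two commuting transformations. For increasing sequences with $a(n)=O(n)$, he showed that they do converge weakly.

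We answer the problem in the negative. Our sequence is strictly increasing, its averages for a certain commuting pair fail to converge even weakly, and $a(n)/n$ can be made to grow as slowly as we please. The divergence comes from an identity for corners in $\F_p^r\times\F_p^r$, which we move to $\Z^2$ by means of Bohr partitions.
\end{abstract}

\section{Introduction}

Three-term progressions and corners are counted by two kinds of ergodic averages:
\begin{equation}\label{eqn:powers}
\frac1N\sum_{n=1}^N T^{k_1a(n)}f_1\cdot T^{k_2a(n)}f_2
\end{equation}
for a single transformation $T$, and
\begin{equation}\label{eqn:corners}
\frac1N\sum_{n=1}^N T^{a(n)}f_1\cdot S^{a(n)}f_2
\end{equation}
for commuting transformations $T$ and $S$. A sequence $a(n)$ is \textit{good for 2-convergence of powers} if (\ref{eqn:powers}) converges in $L^2$ for all systems, all bounded functions, and all nonzero integers $k_1,k_2$. It is \textit{good for 2-convergence of commuting transformations} if (\ref{eqn:corners}) always converges in $L^2$. The second property contains the first. The sequence $a(n)=n$ has both, by theorems of Furstenberg \cite{f77} and Conze and Lesigne \cite{cl84}, which were extended to longer averages by Host and Kra \cite{hk05}, Tao \cite{t08}, and Walsh \cite{w12}. For other sequences the commuting case has tended to follow the case of powers after a long delay. A recent instance is the work of Frantzikinakis and Kuca \cite{fk25} on sequences such as $\lfloor n^{3/2}\rfloor$.

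In his list of open problems, Frantzikinakis \cite{f16} proposed showing that the two properties are in fact the same. The main evidence is his theorem \cite{f15} that multiple correlation sequences of commuting transformations are nilsequences, up to an error that is small on average. He deduced that for a strictly increasing sequence with $a(n)=O(n)$, weak convergence for powers implies weak convergence for commuting transformations. Other convergence properties have been separated by examples: see \cite{flw06} for averages of different lengths and \cite{fjlw10} for different powers of a sequence. Those examples rest on polynomial phases, which are already detected by powers of one transformation.

We show that the two properties are different, and that the hypothesis $a(n)=O(n)$ in \cite{f15} cannot be relaxed at all.

\begin{theorem}\label{thm:main}
Let $\Theta:\N\to\R$ tend to infinity. There is a strictly increasing sequence of positive integers with $a(n)\le n\Theta(n)$ for all large $n$ such that the following hold.
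\begin{enumerate}
\item The sequence is good for 2-convergence of powers.
\item There are commuting measure preserving transformations $T,S$ of a probability space $(X,\mu)$ and bounded functions $f_0,f_1,f_2$ for which
$$
\frac1N\sum_{n=1}^N\int f_0\cdot T^{a(n)}f_1\cdot S^{a(n)}f_2\,d\mu
$$
does not converge as $N\to\infty$.
\end{enumerate}
\end{theorem}

The same construction distinguishes between two patterns for a single transformation.

\begin{theorem}\label{thm:patterns}
There is a strictly increasing sequence of positive integers for which (\ref{eqn:powers}) always converges in $L^2$ when $(k_1,k_2)=(1,2)$, but can fail to converge weakly when $(k_1,k_2)=(1,3)$.
\end{theorem}

The source of the example is a finite field phenomenon. Suppose that a difference $d\in\F_p^r$ has all its coordinates in $\{0,1\}$. The three points of a corner can then compute the number of ones in $d$ modulo $p^2$, as a sum of three functions with one evaluated at each point. The three points of a progression can compute this number only modulo $p$. To use this in the integers, which have no quotient $\F_p^r$ for $r\ge2$, we rely on a device resembling one by which Berger \cite{b21} carried Mandache's popular differences theorem for corners \cite{m21} from $\F_p^r$ to $\Z^2$. One replaces the cosets of a subspace by the parts of a Bohr partition, and uses differences from a much smaller Bohr set, so that almost no corner is disturbed by the boundaries of the parts. We take differences from translates of such a Bohr set, and these permute the parts. The gluing of infinitely many finite examples is in the tradition of K\v r\'i\v z \cite{k87} and Griesmer \cite{g20}. That correlation sequences can behave unexpectedly on sparse sets was shown earlier, by a different construction, by Bri\"et and Green \cite{bg22}.

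Two more steps are needed. We must produce averages that are supported on these very special differences and still converge in every system. This is done in Section \ref{sec:stability} by adapting an argument of Walsh \cite{w12}. We must also show that progressions are blind to the count modulo $p^2$. This is deduced in Section \ref{sec:counting} from an inverse theorem of Bhangale, Khot, Liu, and Minzer \cite{bklm24}, the only deep result that we quote.

\subsection{Notation}
All transformations are invertible and preserve a probability measure $\mu$, and $Tf=f\circ T$. A function is \textit{1-bounded} if its absolute value is at most 1. We write $e(t)=e^{2\pi it}$ and $[N]=\{1,\ldots,N\}$, and $\norm{t}_{\R/\Z}$ is the distance from $t$ to $\Z$.

All measures on $\Z$ are finitely supported, and $\norm{\nu}_1=\sum_n|\nu(n)|$. When commuting transformations $U,V$ have been fixed, we put
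$$
A_\nu(f_1,f_2)=\sum_n\nu(n)\,U^nf_1\cdot V^nf_2 .
$$
For 1-bounded functions we have $\norm{A_\nu(f_1,f_2)}_{L^\infty}\le\norm{\nu}_1$. By scaling, it is enough to consider 1-bounded functions throughout.

\section{Bohr set preliminaries}\label{sec:bohr}

Fix an infinite set $\mc G$ of positive integers. To each $g\in\mc G$ attach an odd prime $p_g$ and a radius $\epsilon_g>0$, subject to
\begin{equation}\label{eqn:radii}
\epsilon_gg\ge1\qquad\text{and}\qquad\sum_{g\in\mc G}\epsilon_g\le2^{-14}.
\end{equation}
Let $\ell_g(x)=\lfloor x/g+1/2\rfloor$. The residue of $\ell_g(x)$ modulo $p_g$ records which of $p_g$ equal arcs of $\R/\Z$ contains $x/(p_gg)$. It therefore labels the parts of a Bohr partition of $\Z$.

Call an integer $n$ \textit{aligned} if for every $g\in\mc G$ we can write
$$
n=(d_g+p_gm_g)g+e_g,\qquad d_g\in\{0,1\},\quad m_g\in\Z,\quad|e_g|\le\epsilon_gg.
$$
In other words, $n-d_gg$ lies in the Bohr set of frequency $1/(p_gg)$ and radius $\epsilon_g/p_g$. Necessarily $d_g+p_gm_g=\ell_g(n)$. Hence $d_g$ is determined by $n$ and vanishes for large $g$, and we may define
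$$
w(n)=e\Big(\sum_{g\in\mc G}d_g/p_g^2\Big).
$$
Call an integer $x$ \textit{central} if $\norm{x/g+1/2}_{\R/\Z}>3\epsilon_g$ for all $g\in\mc G$. The next statement is similar to \cite[Proposition 2.2(1)]{b21}.

\begin{proposition}\label{prop:central}
For every $L$, at most $L/400$ elements of $[L]$ fail to be central. If $x$ is central, $n$ is aligned, and $k\in\{1,3\}$, then
$$
\ell_g(x+kn)=\ell_g(x)+k(d_g+p_gm_g)\qquad\text{for all }g\in\mc G.
$$
\end{proposition}
\begin{proof}
The positive integers that violate the condition at $g$ lie within $3\epsilon_gg<g/4$ of one of the points $g/2,3g/2,\ldots$. If $L<g/4$, then $[L]$ contains none of them. Otherwise $[L]$ meets at most $L/g+1\le5L/g$ of these intervals, each holding at most $6\epsilon_gg+1\le7\epsilon_gg$ integers. The total over all $g$ is at most $35\cdot2^{-14}L<L/400$. For the second claim, adding $ke_g/g$ to $x/g+1/2$ does not change its integer part.
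\end{proof}

We next record the finite field identity. For a prime $p$, define $\R/\Z$-valued functions on $\Z^2$ and $\Z$ by
$$
\phi_p(x,y)=\frac xp\,\ind_{y\equiv-1\ (\mathrm{mod}\ p)},\qquad
\psi_p(y)=\frac{y\bmod p}{p^2},
$$
where $y\bmod p\in\{0,\ldots,p-1\}$. Both are $p$-periodic in each variable.

\begin{fact}\label{fact:carry}
If $d\in\{0,1\}$, then $\phi_p(x+d,y)-\phi_p(x,y)+\psi_p(y+d)-\psi_p(y)=d/p^2$ in $\R/\Z$.
\end{fact}
\begin{proof}
The first difference is $(d/p)\ind_{y\equiv-1}$, and the second is $d/p^2-(d/p)\ind_{y\equiv-1}$.
\end{proof}

\begin{corollary}\label{cor:witness}
There are commuting transformations $T,S$ and 1-bounded functions $f_0,f_1,f_2$ such that
$$
\Big|\int f_0\cdot T^nf_1\cdot S^nf_2\,d\mu-w(n)\Big|\le\frac1{100}\qquad\text{for every aligned }n.
$$
\end{corollary}
\begin{proof}
For $(x,y)\in\Z^2$, set
$$
\theta_1(x,y)=\sum_{g\in\mc G}\phi_{p_g}(\ell_g(x),\ell_g(y)),\qquad
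\theta_2(x,y)=\sum_{g\in\mc G}\psi_{p_g}(\ell_g(y)).
$$
These sums are finite, because $\ell_g(x)=\ell_g(y)=0$ for large $g$. If $x$ and $y$ are central and $n$ is aligned, then Proposition \ref{prop:central} and Fact \ref{fact:carry} give
\begin{equation}\label{eqn:corner identity}
e\big(\theta_1(x+n,y)-\theta_1(x,y)+\theta_2(x,y+n)-\theta_2(x,y)\big)=w(n).
\end{equation}
Regard $(\theta_1,\theta_2)$ as a point of $X=((\R/\Z)^2)^{\Z^2}$, and let $T,S$ be the two shifts. Let $\mu$ be a weak-$*$ limit point of the uniform measures on the translates of this point by $[L]^2$, as $L\to\infty$. Then $\mu$ is invariant under $T$ and $S$. For $\xi=(\xi_1,\xi_2)\in X$, take $f_i(\xi)=e(\xi_i(0,0))$ for $i=1,2$, and $f_0=\overline{f_1f_2}$. The integral in the statement is a limit of averages of the left side of (\ref{eqn:corner identity}) over $[L]^2$. The identity fails on at most a $1/200$ fraction of $[L]^2$, with an error of at most 2.
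\end{proof}

\section{Stability lemma}\label{sec:stability}

Aligned integers are not equidistributed, so the usual convergence theorems along F\o lner sequences do not apply to them. We will work with a weaker form of invariance. For probability measures $\nu,\nu'$ on $\Z$, say that $\nu'$ \textit{$\delta$-absorbs} $\nu$ if
$$
\norm{\nu*\nu'-\nu'}_1\le\delta.
$$
In that case $\nu'*\nu''$ also $\delta$-absorbs $\nu$, for any probability measure $\nu''$. Moreover, if $\nu'$ absorbs several measures, then it absorbs their convolution, with the sum of the errors.

Absorption does not make $\nu'$ nearly invariant under any individual shift. It does give invariance when tested against a fixed function, by a quantitative form of the classical argument for the Choquet--Deny theorem.

\begin{lemma}\label{lem:choquet}
Suppose that $\nu'$ $\delta$-absorbs $\nu$, and let $\Phi$ map $\Z$ to the unit ball of a Hilbert space. For every $L\in\N$,
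$$
\E_{v\sim\nu}\norm{\E_{u\sim\nu'}\big[\Phi(u+v)-\Phi(u)\big]}\le L^{-1/2}+2L\delta.
$$
\end{lemma}
\begin{proof}
Let $H(v)=\E_{u\sim\nu'}\Phi(u+v)$, and let $v_1,\ldots,v_L$ be independent samples from $\nu$. The hypothesis gives $\norm{\E H(v+v_1)-H(v)}\le\delta$ for every $v\in\Z$. Put $Y=H(v_1+\cdots+v_L)$. Iterating, we find that $\E Y$ is within $L\delta$ of $H(0)$ and that $\E(Y|v_1)$ is within $L\delta$ of $H(v_1)$. The $L$ variables $\E(Y|v_i)-\E Y$ are identically distributed, and they are the projections of $Y$ to mutually orthogonal subspaces. By Bessel's inequality, $\E\norm{\E(Y|v_1)-\E Y}^2\le1/L$.
\end{proof}

Along a chain of measures, each absorbing the earlier ones, most consecutive averages are close. The reduction to single averages in (\ref{eqn:walsh}) below is the one used by Walsh \cite{w12}. For averages over intervals, a sharp estimate of this kind is due to Durcik, Kova\v c, \v Skreb, and Thiele \cite{dkst19}.

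\begin{lemma}\label{lem:stability}
For every $K\in\N$ there is $\delta>0$ with the following property. Let $\rho_0,\ldots,\rho_K$ be probability measures on $\Z$ such that $\rho_b$ $\delta$-absorbs $\rho_a$ whenever $a<b$. Then for all commuting $U,V$ and all 1-bounded $f_1,f_2$,
$$
\frac1K\sum_{t=1}^K\norm{A_{\rho_t}(f_1,f_2)-A_{\rho_{t-1}}(f_1,f_2)}_{L^2}\le4K^{-1/8}.
$$
\end{lemma}
\begin{proof}
Choose $\delta\le1/(4K)$ so small that, for a suitable $L$, the bound in Lemma \ref{lem:choquet} is at most $\gamma:=1/(2\sqrt K)$.

We begin with the single averages $P_t=\E_{v\sim\rho_t}U^v$. Fix $\theta\in\R$ and let $z_t=\E_{v\sim\rho_t}e(v\theta)$. Then $|z_b|\,|1-z_a|\le\delta$ for $a<b$. If $b$ is the last index with $|z_b|>\sqrt\delta$, then $z_t$ is within $\sqrt\delta$ of 1 for $t<b$ and within $\sqrt\delta$ of 0 for $t>b$. Whether or not such an index exists, it follows that $\sum_t|z_t-z_{t-1}|^2\le8+4K\delta\le9$. By the spectral theorem and Cauchy--Schwarz,
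\begin{equation}\label{eqn:linear}
\sum_{t=1}^K\norm{(P_t-P_{t-1})F}_{L^2}\le3\sqrt K\,\norm{F}_{L^2}.
\end{equation}

Now consider the contractions $B_tF=A_{\rho_t}(f_1,F)$ on $L^2$, and their differences $D_t=B_t-B_{t-1}$. Write $h_u=(UV^{-1})^u\overline{f_1}$. For a 1-bounded function $F$, the adjoint is given by
$$
B_b^*F=\E_{u\sim\rho_b}\Phi(u),\qquad\text{where}\quad\Phi(u)=V^{-u}F\cdot h_u.
$$
Note that $V^v\Phi(u+v)=V^{-u}F\cdot U^vh_u$. If $a<b$, then by Lemma \ref{lem:choquet} we may replace $\Phi(u)$ with $\Phi(u+v)$ in
$$
B_aB_b^*F=\E_{v\sim\rho_a}\,U^vf_1\cdot V^v\E_{u\sim\rho_b}\Phi(u)
$$
at a cost of at most $\gamma$ in $L^2$. This yields
\begin{equation}\label{eqn:walsh}
\norm{B_aB_b^*F-\E_{u\sim\rho_b}\,V^{-u}F\cdot P_a(f_1h_u)}_{L^2}\le\gamma.
\end{equation}
We subtract the cases $a=t$ and $a=t-1$, and apply (\ref{eqn:linear}) to each function $f_1h_u$. The result is
\begin{equation}\label{eqn:almost orthogonal}
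\sum_{1\le t<b}\norm{D_tB_b^*F}_{L^2}\le3\sqrt K+2K\gamma=4\sqrt K.
\end{equation}

Finally let $F_t=\frac12D_tf_2$, which is 1-bounded, and expand
$$
\Big\Vert\sum_{t=1}^KD_t^*F_t\Big\Vert_{L^2}^2=\sum_{t,t'}\langle D_tD_{t'}^*F_{t'},F_t\rangle.
$$
The terms with $|t-t'|\le1$ contribute at most $12K$. For each $t'$, the terms with $t\le t'-2$ contribute at most $8\sqrt K$, by (\ref{eqn:almost orthogonal}) with $b=t'$ and $b=t'-1$. The remaining terms are the complex conjugates of these. The whole sum is thus at most $28K^{3/2}$, and so
$$
\sum_t\norm{F_t}_{L^2}^2=\frac12\Big\langle f_2,\sum_tD_t^*F_t\Big\rangle\le3K^{3/4}.
$$
One more application of Cauchy--Schwarz proves the lemma.
\end{proof}

\subsection{Random scales}
Our measures will be convolutions of more and more factors, and a factor never changes once it has been introduced. They therefore do not form an absorbing chain. We get around this by choosing each factor at a random scale. Raising all the late scales by a bounded amount then barely affects the measure, but it creates a chain to which Lemma \ref{lem:stability} applies.

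\begin{proposition}\label{prop:convergence}
Let $\lambda_{j,s}$, for $j,s\in\N$, be probability measures on $\Z$, and let $\mc K_1,\mc K_2,\ldots$ be nonempty families of probability measures on $\Z$. Suppose that $\lambda_{j,s}$ absorbs, with error at most $6\cdot2^{-j}$, every $\lambda_{j,s'}$ with $s'<s$ and, if $j\ge2$, every member of $\mc K_{j-1}$. Put
$$
\lambda_j=2^{-j}\sum_{s=1}^{2^j}\lambda_{j,s},\qquad\nu_j=\lambda_1*\cdots*\lambda_j.
$$
Then for all commuting $U,V$ and all 1-bounded $f_1,f_2$, there is $A_\infty\in L^2$ such that
$$
\sup_{\kappa\in\mc K_j}\norm{A_{\nu_j*\kappa}(f_1,f_2)-A_\infty}_{L^2}\to0\qquad\text{as }j\to\infty.
$$
\end{proposition}
\begin{proof}
It suffices to show that $A_j:=A_{\nu_j*\kappa_j}(f_1,f_2)$ converges for every choice of $\kappa_j\in\mc K_j$. Indeed, interlacing two choices then shows that the limits agree, and choosing each $\kappa_j$ to nearly attain the supremum gives uniformity.

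Suppose that $(A_j)$ is not Cauchy. Then there is $\epsilon>0$ such that every $j$ has some $j'>j$ with $\norm{A_{j'}-A_j}_{L^2}>2\epsilon$. Choose $K$ with $4K^{-1/8}\le\epsilon$, and take $\delta$ from Lemma \ref{lem:stability}. Choose $i$ with $6\cdot2^{-i}\le\delta$ and $4K2^{-i}\le\epsilon$. Then choose $i<j_0<\cdots<j_K$ with $\norm{A_{j_t}-A_{j_{t-1}}}_{L^2}>2\epsilon$ for each $t\in[K]$.

Let $s_j\in[2^j]$ be independent and uniform, and define the random measures
$$
\rho_t=\lambda_{i+1,\,s_{i+1}+t}*\cdots*\lambda_{j_t,\,s_{j_t}+t}*\kappa_{j_t},\qquad0\le t\le K.
$$
Let $a<b$. Each factor $\lambda_{j,s_j+a}$ of $\rho_a$ is absorbed by the factor $\lambda_{j,s_j+b}$ of $\rho_b$. The last factor $\kappa_{j_a}$ is absorbed by the factor of $\rho_b$ with first index $j_a+1$. The errors add up to at most $6\cdot2^{-i}\le\delta$. Hence Lemma \ref{lem:stability} applies to $\rho_0,\ldots,\rho_K$ for every value of the $s_j$.

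On the other hand, $\norm{\E\lambda_{j,s_j+t}-\lambda_j}_1\le2K2^{-j}$. Summing over $j>i$, we see that $A_{j_t}$ is within $2K2^{-i}$ of
$$
A_{\nu_i*\E\rho_t}(f_1,f_2)=\E_{(s_j)}\,\E_{n\sim\nu_i}\,A_{\rho_t}(U^nf_1,V^nf_2).
$$
Apply Lemma \ref{lem:stability} inside these expectations. We obtain
$$
2\epsilon<\frac1K\sum_{t=1}^K\norm{A_{j_t}-A_{j_{t-1}}}_{L^2}\le\epsilon+4K2^{-i}\le2\epsilon,
$$
a contradiction.
\end{proof}

\section{Counting}\label{sec:counting}

We now count progressions with a weight modeled on $w$. Fix distinct nonzero integers $k_1,k_2$, put $k_3=k_2-k_1$, and fix an odd prime $p\nmid k_1k_2k_3$. For an integer $v\equiv0$ or $1\pmod p$, let $\chi(v)\in\{0,1\}$ be its residue. For a tuple $\mathbf v=(v_1,\ldots,v_R)$ of such integers, let
$$
W(\mathbf v)=e\big((\chi(v_1)+\cdots+\chi(v_R))/p^2\big).
$$

\begin{proposition}\label{prop:invisible}
There is a probability measure $\sigma$, supported on integers congruent to $0$ or $1$ modulo $p$, with the following property. For every $\eta>0$ there is $Q$ such that if $R\ge Q$ and $\mathbf v\sim\sigma^R$, then $|\E\,W(\mathbf v)^2|\le\eta$ and
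$$
\norm{\E\big[W(\mathbf v)\,T^{k_1n(\mathbf v)}f_1\cdot T^{k_2n(\mathbf v)}f_2\big]}_{L^2}\le\eta.
$$
The second bound holds for every transformation $T$, all 1-bounded $f_1,f_2$, and every linear form $n(\mathbf v)=g_1v_1+\cdots+g_Rv_R$ with integer coefficients.
\end{proposition}

This says that a certain three-player XOR game has vanishing bias under repetition. The connection between such games and inverse theorems appears in \cite{bbklm25}; see also \cite{bm26}. We derive what we need from the following result. A distribution on $\Sigma_0\times\Sigma_1\times\Sigma_2$ is \textit{pairwise-connected} if, for each $i\ne j$, the support of its $(i,j)$ marginal is a connected bipartite graph on $\Sigma_i\sqcup\Sigma_j$. A function on $\Sigma_0^R$ has \textit{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates.

\begin{theorem}[{\cite[Theorem 1]{bklm24}}]\label{thm:bklm}
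Let $\tau$ be a pairwise-connected distribution on a product $\Sigma_0\times\Sigma_1\times\Sigma_2$ of finite sets, and let $\eta>0$. There are $d\in\N$ and $\delta>0$ such that the following holds for all $R$. If $F_i:\Sigma_i^R\to\mathbb C$ are 1-bounded and $|\E_{\tau^R}F_0F_1F_2|\ge\eta$, then $|\langle F_0,LP\rangle|\ge\delta$ for some $L$ of degree at most $d$ with $\norm{L}_{L^2}\le1$ and some $P(x)=\prod_{i=1}^RP_i(x_i)$ with $|P_i|\equiv1$.
\end{theorem}

We use this only when the marginal of $\tau$ on $\Sigma_0$ is uniform, so that norms and inner products refer to the uniform measure. Identify $\Sigma_0$ with a cyclic group and expand $L$ in characters. At most $(1+|\Sigma_0|R)^d$ characters occur, each with a coefficient of size at most 1. Absorbing the best one into $P$, we get a product $P$ of the same form with
\begin{equation}\label{eqn:product correlation}
|\langle F_0,P\rangle|\ge\delta(1+|\Sigma_0|R)^{-d}.
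\end{equation}

The natural parametrization of progressions in $\Z$ is not pairwise-connected: for example, $x$ and $x+2v$ have the same parity. We use a different one. For integers with $a+b+c=0$, set
\begin{equation}\label{eqn:v}
v=-k_2a-k_3b=-k_1a+k_3c=k_1b+k_2c.
\end{equation}
With $x=k_1k_2a$, one checks that
\begin{equation}\label{eqn:progression}
(x,\ x+k_1v,\ x+k_2v)=(k_1k_2a,\ -k_1k_3b,\ k_2k_3c).
\end{equation}
Let $\mc Q_H$ be the set of integer triples $(a,b,c)\in[-H,H]^3$ with $a+b+c=0$ and $v\equiv0$ or $1\pmod p$. Let $\mc Q_\infty$ be the union of these sets.

\begin{lemma}\label{lem:connected}
For $2p\le H\le\infty$, the projection of $\mc Q_H$ to any two coordinates is a connected bipartite graph on two copies of $[-H,H]\cap\Z$.
\end{lemma}
\begin{proof}
All coefficients in (\ref{eqn:v}) are units modulo $p$, so the three cases are alike. We treat the pair $(a,b)$. Modulo $p$, the conditions $v\equiv0$ and $v\equiv1$ define two perfect matchings that differ by a nonzero translation. Together they form a cycle of length $2p$. For $a,b\in[-p,p]$ the bound $|c|\le H$ is automatic, so this part of the graph is a blow-up of the cycle and is connected. Every vertex in $[0,H]$ has a neighbor in $(-p,0]$, and every vertex in $[-H,0]$ has a neighbor in $[0,p)$.
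\end{proof}

The next lemma shows that Fact \ref{fact:carry} has no analogue for progressions.

\begin{lemma}\label{lem:no identity}
There is a finite $H\ge2p$ for which no functions $\phi_0,\phi_1,\phi_2:\Z\to\R/\Z$ satisfy
\begin{equation}\label{eqn:perfect}
\phi_0(a)+\phi_1(b)+\phi_2(c)=\chi(v)/p^2\qquad\text{for all }(a,b,c)\in\mc Q_H.
\end{equation}
\end{lemma}
\begin{proof}
By compactness of $(\R/\Z)^\Z$, it is enough to rule out a solution on $\mc Q_\infty$. Suppose there is one. Comparing $(a,b,c)$ with $(a+p,b-p,c)$ and $(a+p,b,c-p)$ gives
$$
\phi_0(a+p)-\phi_0(a)=\phi_1(b)-\phi_1(b-p)=\phi_2(c)-\phi_2(c-p)
$$
on $\mc Q_\infty$. By Lemma \ref{lem:connected}, all of these differences have a single value, which we write as $p\beta$ with $\beta\in\R/\Z$. Subtracting $\beta x$ from each $\phi_i(x)$ preserves (\ref{eqn:perfect}), so we may assume that the $\phi_i$ are $p$-periodic.

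Fix $d\in\{0,1\}$. Modulo $p$ there are $p$ triples in $\mc Q_\infty$ with $v\equiv d$, and each of their three coordinates runs once through the residues. Summing (\ref{eqn:perfect}) over these triples gives
$$
\sum_{x=0}^{p-1}\big(\phi_0(x)+\phi_1(x)+\phi_2(x)\big)=d/p.
$$
This cannot hold in $\R/\Z$ for both values of $d$.
\end{proof}

Fix such an $H$. Let $\tau$ be the distribution on $\mc Q_H$ in which $a$ is uniform in $[-H,H]\cap\Z$, and the triple is uniform among those with this first coordinate. Its support is all of $\mc Q_H$. We take $\sigma$ to be the law of $v$ under $\tau$.

\begin{lemma}\label{lem:xor}
As $R\to\infty$, the quantity $\E_{\tau^R}\big[W(\mathbf v)F_0(\mathbf a)F_1(\mathbf b)F_2(\mathbf c)\big]$ tends to $0$ uniformly over 1-bounded $F_0,F_1,F_2$.
\end{lemma}
\begin{proof}
We first suppose that $F_0$ is a product. In one coordinate, let
$$
\gamma=\max\big|\E_\tau\big[e(\chi(v)/p^2)\,u_0(a)u_1(b)u_2(c)\big]\big|,
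$$
where $u_0$ is 1-bounded and $u_1,u_2$ have norm 1 in the $L^2$ spaces of the corresponding marginals. Clearly $\gamma\le1$. If $\gamma=1$, then equality in Cauchy--Schwarz forces $|u_1(b)|=|u_2(c)|$ on $\mc Q_H$, and by Lemma \ref{lem:connected} both are identically 1. The expression inside the expectation must then be a constant of absolute value 1. Taking arguments contradicts Lemma \ref{lem:no identity}, so $\gamma<1$. Norms of bilinear forms on Hilbert spaces multiply under tensor products. Hence, for any 1-bounded functions $u_1,\ldots,u_R$,
\begin{equation}\label{eqn:product decay}
\Big|\E_{\tau^R}\Big[W(\mathbf v)\prod_{i=1}^Ru_i(a_i)\,F_1(\mathbf b)F_2(\mathbf c)\Big]\Big|\le\gamma^R.
\end{equation}

Now let $F_0$ be arbitrary, and suppose that the quantity in the lemma has size at least $\eta$. The 1-bounded function $F(\mathbf a)=\E(WF_1F_2\,|\,\mathbf a)$ satisfies $\E[W\overline FF_1F_2]=\norm{F}_{L^2}^2\ge\eta^2$.

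To remove the weight, we enlarge the alphabets. Given $(a,b,c)\sim\tau$, choose $s,s',s''\in\Z/p^2\Z$ uniformly subject to $s+s'+s''=\chi(v)$. Any two of them are uniform and independent of $(a,b,c)$. So the distribution of $((a,s),(b,s'),(c,s''))$ is pairwise-connected, and its first marginal is uniform. The product of the three functions
$$
\overline{F(\mathbf a)}\,e\Big(\sum_is_i/p^2\Big),\qquad F_1(\mathbf b)\,e\Big(\sum_is'_i/p^2\Big),\qquad F_2(\mathbf c)\,e\Big(\sum_is''_i/p^2\Big)
$$
is $W\overline FF_1F_2$. Apply (\ref{eqn:product correlation}) to the first of them, average over the $s_i$, and take complex conjugates. We obtain 1-bounded functions $u_i$ with
$$
\Big|\E\Big[F(\mathbf a)\prod_{i=1}^Ru_i(a_i)\Big]\Big|\ge\delta\big(1+(2H+1)p^2R\big)^{-d},
$$
where $\delta$ and $d$ do not depend on $R$. By the definition of $F$, the left side is the expression bounded in (\ref{eqn:product decay}). The two bounds are incompatible for large $R$.
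\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invisible}]
Under $\sigma$, both values of $\chi(v)$ have positive probability. So $|\E_\sigma\,e(2\chi(v)/p^2)|<1$, and the first bound follows.

For the second, let $f_0$ be the complex conjugate of the function whose norm we wish to bound. The square of this norm is
$$
\E\Big[W(\mathbf v)\int f_0\cdot T^{k_1n(\mathbf v)}f_1\cdot T^{k_2n(\mathbf v)}f_2\,d\mu\Big].
$$
Realize $\mathbf v$ through $(\mathbf a,\mathbf b,\mathbf c)\sim\tau^R$, and compose the integrand with $T^{k_1k_2n(\mathbf a)}$. By (\ref{eqn:progression}), the expression becomes
$$
\int\E\Big[W(\mathbf v)\,f_0\big(T^{k_1k_2n(\mathbf a)}\xi\big)\,f_1\big(T^{-k_1k_3n(\mathbf b)}\xi\big)\,f_2\big(T^{k_2k_3n(\mathbf c)}\xi\big)\Big]\,d\mu(\xi).
$$
For large $R$, Lemma \ref{lem:xor} bounds the inner expectation by $\eta^2$ at every point $\xi$.
\end{proof}

\section{Reduction to weighted averages}\label{sec:reduction}

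It is easier to design a weight on $\N$ than an increasing sequence. Random rounding passes from one to the other, by a standard argument (compare \cite{flw12}).

\begin{lemma}\label{lem:rounding}
For every $\pi:\N\to[0,1]$ there is a set $\mc A\subseteq\N$ with the following property. For all large $N$, all commuting $U,V$, and all 1-bounded $f_1,f_2$,
$$
\Big\Vert\sum_{n\le N}\big(\ind_{\mc A}(n)-\pi(n)\big)\,U^nf_1\cdot V^nf_2\Big\Vert_{L^2}\le N^{4/5}.
$$
\end{lemma}
\begin{proof}
Put each $n$ in $\mc A$ independently with probability $\pi(n)$, and let $Y_n=\ind_{\mc A}(n)-\pi(n)$. For $1\le h<N$ and $\theta\in\R$, the terms of
$$
S_{N,h}(\theta)=\sum_{n\le N-h}Y_nY_{n+h}\,e(n\theta)
$$
are 1-bounded martingale differences. By Azuma's inequality, $|S_{N,h}(\theta)|>N^{0.55}$ has probability at most $4\exp(-N^{0.1}/4)$. Take a union bound over $h$ and over $\theta\in N^{-2}\Z/\Z$, and note that $|S_{N,h}'|\le 7N^2$. By Borel--Cantelli, almost surely $\sup_{h,\theta}|S_{N,h}(\theta)|\le2N^{0.55}$ for all large $N$. Fix such an outcome.

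Write $u_n=U^nf_1\cdot V^nf_2$. Then
$$
\langle u_{n+h},u_n\rangle=\int(UV^{-1})^n\big(U^hf_1\cdot\overline{f_1}\big)\cdot\big(V^hf_2\cdot\overline{f_2}\big)\,d\mu.
$$
The spectral theorem for $UV^{-1}$ gives $\big|\sum_{n\le N-h}Y_nY_{n+h}\langle u_{n+h},u_n\rangle\big|\le2N^{0.55}$. Expanding the square, we conclude that $\norm{\sum_{n\le N}Y_nu_n}_{L^2}^2\le N+4N^{1.55}\le N^{8/5}$ for large $N$.
\end{proof}

\subsection{Choosing the weight}

List the pairs $(k_1,k_2)$ of distinct nonzero integers so that each occurs infinitely often. For the $j$th pair, choose an odd prime $p_j\nmid k_1k_2(k_2-k_1)$. Take $\sigma_j$ and $Q_j\ge2^j$ from Proposition \ref{prop:invisible} with $\eta=2^{-j}$. Let $B_j\ge1$ bound the absolute values in the support of $\sigma_j$, and put
$$
R_j=2Q_j^{2^j},\qquad r_j=2^{j+8}R_j^2,\qquad\epsilon_j=2^{-j-14}/r_j.
$$
Let $b_j\ge2R_jB_j/\epsilon_j$ be a multiple of $p_j$, and let $C_j=b_j^{r_j+1}$.

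We next define integers $M_j$, together with an increasing sequence of \textit{places}
$$
G_0,\ g_{1,1},\ldots,g_{1,r_1},\ G_1,\ g_{2,1},\ldots,g_{2,r_2},\ G_2,\ \ldots,
$$
each dividing the next. Start with $G_0=1$. Given $G_{j-1}$, let $D_j=4G_{j-1}C_jC_{j+1}$, and choose $M_{j-1}$ so large that
\begin{equation}\label{eqn:M}
M_{j-1}\ge D_j^{10}\qquad\text{and}\qquad\Theta(n)\ge2D_j\quad\text{for all }n\ge M_{j-1}/4.
\end{equation}
Then set
$$
g_{j,i}=G_{j-1}M_{j-1}b_j^i\quad(i\in[r_j]),\qquad G_j=G_{j-1}M_{j-1}C_j.
$$
In particular $M_j\ge M_{j-1}^{10}$. We use the definitions of Section \ref{sec:bohr} with $\mc G=\{g_{j,i}\}$, giving $g_{j,i}$ the prime $p_j$ and the radius $\epsilon_j$. Condition (\ref{eqn:radii}) is satisfied.

\begin{fact}\label{fact:places}
Consider an integer combination of places in which, for every $j$, the coefficient of $G_{j-1}$ has size at most $M_{j-1}R_j/2$ and the coefficient of each $g_{j,i}$ has size at most $R_jB_j$. If $g$ is one of $g_{j,1},\ldots,g_{j,r_j},G_j$, then the terms at places below $g$ have total size at most $\epsilon_jg$.
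\end{fact}
\begin{proof}
By induction, the terms below $g_{j,1}$ have total size at most $G_{j-1}(1+M_{j-1}R_j/2)\le R_jg_{j,1}/b_j$. The terms below the place $b_jg_{j,i}$ have total size at most $g_{j,i}(1+R_jB_j)\le\epsilon_jb_jg_{j,i}$.
\end{proof}

For $j,s\in\N$, let $\lambda_{j,s}$ be the law of
\begin{equation}\label{eqn:block}
tG_{j-1}+v_1g_{j,i_1}+\cdots+v_Rg_{j,i_R}.
\end{equation}
Here all choices are independent: $t$ is uniform in $[M_{j-1}Q_j^s]$, $R$ is uniform among the integers in $(Q_j^s,2Q_j^s]$, each $i_a$ is uniform in $[r_j]$, and each $v_a$ has law $\sigma_j$. For $m\in[M_j]$, let $\kappa_{j,m}$ be the uniform measure on $\{G_j,2G_j,\ldots,mG_j\}$, and let $\mc K_j=\{\kappa_{j,m}:m\in[M_j]\}$.

These measures satisfy the hypotheses of Proposition \ref{prop:convergence}. Indeed, adding to (\ref{eqn:block}) an independent sample from $\lambda_{j,s'}$ with $s'<s$, or from a member of $\mc K_{j-1}$, amounts to increasing $t$ by at most $M_{j-1}Q_j^{s-1}$ and $R$ by at most $2Q_j^{s-1}$. This changes the law of $(t,R)$ by at most $2/Q_j+4/Q_j\le6\cdot2^{-j}$ in the norm $\norm{\cdot}_1$.

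For each $j$, independently, choose $s\in[2^j]$ uniformly and draw a sample (\ref{eqn:block}), which we call the $j$th \textit{block}. Attach to it the phase $W(v_1,\ldots,v_R)$ of Section \ref{sec:counting}, formed with the prime $p_j$. Let $Z_j$ be the sum of the first $j$ blocks, and let $W_j$ be the product of their phases. Then $Z_j$ has the law $\nu_j$ of Proposition \ref{prop:convergence}, and $|Z_j|<G_j/2$ by Fact \ref{fact:places}. Conditioning on everything but the $v_a$ of the $j$th block and using Proposition \ref{prop:invisible}, we get
\begin{equation}\label{eqn:moments}
|\E W_j|\le2^{-j}\qquad\text{and}\qquad|\E W_j^2|\le2^{-j}.
\end{equation}

We tilt $\nu_j$ in alternating directions by setting
$$
\omega_j(z)=\E\big[(1+(-1)^j\Re W_j)\,\ind_{Z_j=z}\big].
$$
This is a nonnegative measure of mass $1+O(2^{-j})$, and its mass always lies in $[1/2,3/2]$. The variable $t$ in the $j$th block is spread over at least $2M_{j-1}$ values, so $\omega_j(z)\le1/M_{j-1}$ for all $z$. We can therefore define $\pi:\N\to[0,1]$ by
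$$
\pi(mG_j+z)=M_{j-1}\,\omega_j(z)\qquad\text{for }j\in\N,\ m\in[M_j],\ |z|<G_j/2,
$$
and $\pi=0$ elsewhere. We call the part of $\pi$ with a given $j$ the $j$th \textit{stage}, and the part with given $j$ and $m$ a \textit{period}. The stages have disjoint supports and occur in order. Write $\Pi(N)=\sum_{n\le N}\pi(n)$.

\begin{lemma}\label{lem:density}
If $j\ge2$ and $G_j/2\le N<G_{j+1}/2$, then $\Pi(N)\ge M_{j-1}/2$ and $\Pi(N)\ge N/D_j\ge N^{9/10}$.
\end{lemma}
\begin{proof}
Stage $j-1$ has mass at least $M_{j-1}M_{j-2}/2\ge M_{j-1}/2$, and each period of stage $j$ has mass at least $M_{j-1}/2$. Suppose that $(m-\frac12)G_j\le N<(m+\frac12)G_j$ with $m\in[M_j]$. Then $\Pi(N)\ge mM_{j-1}/2$, while $N\le2mG_{j-1}M_{j-1}C_j$. If instead $N\ge(M_j+\frac12)G_j$, then $\Pi(N)\ge M_jM_{j-1}/2$, while $N\le G_{j-1}M_{j-1}M_jC_jC_{j+1}$. In both cases $\Pi(N)\ge N/D_j$. Finally $D_j^{10}\le M_{j-1}\le N$ by (\ref{eqn:M}).
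\end{proof}

\begin{lemma}\label{lem:powers converge}
Let $U=T^{k_1}$ and $V=T^{k_2}$, where $k_1,k_2$ are distinct and nonzero. For all 1-bounded $f_1,f_2$, the averages $\Pi(N)^{-1}\sum_{n\le N}\pi(n)\,U^nf_1\cdot V^nf_2$ converge in $L^2$.
\end{lemma}
\begin{proof}
Let $A_\infty$ be given by Proposition \ref{prop:convergence}. For $\kappa\in\mc K_j$ and an independent $y\sim\kappa$, we have
$$
A_{\omega_j*\kappa}(f_1,f_2)-A_{\nu_j*\kappa}(f_1,f_2)=(-1)^j\,\E\big[\Re W_j\cdot U^{Z_j+y}f_1\cdot V^{Z_j+y}f_2\big].
$$
Let $i\le j$ be an index at which $(k_1,k_2)$ was listed, and condition on everything but the $v_a$ of the $i$th block. Then $W_j$ is a constant multiple of $W(\mathbf v)$, and $Z_j+y$ is a linear form in $\mathbf v$ plus a constant. We absorb the latter constant into $f_1$ and $f_2$. Proposition \ref{prop:invisible}, applied to these functions and to their complex conjugates, bounds the displayed difference by $2^{-i}$ in $L^2$. We can let $i\to\infty$ with $j$, so
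\begin{equation}\label{eqn:tilted limit}
\sup_{m\in[M_j]}\norm{A_{\omega_j*\kappa_{j,m}}(f_1,f_2)-A_\infty}_{L^2}\to0.
\end{equation}

For $G_j/2\le N<G_{j+1}/2$, the restriction of $\pi$ to $[N]$ equals
$$
\sum_{i<j}M_iM_{i-1}\,\omega_i*\kappa_{i,M_i}+mM_{j-1}\,\omega_j*\kappa_{j,m}
$$
plus part of one period of stage $j$. Here $0\le m\le M_j$, and the last term is omitted if $m=0$. The partial period has mass $O(M_{j-1})$, which is $o(\Pi(N))$ because $\Pi(N)\ge M_{j-1}M_{j-2}/2$. Any fixed number of early stages also has mass $o(\Pi(N))$. Since the mass of $\omega_i$ tends to 1, it follows from (\ref{eqn:tilted limit}) that the averages tend to $A_\infty$.
\end{proof}

\begin{lemma}\label{lem:corners diverge}
Let $c:\Z\to\mathbb C$ be 1-bounded, with $|c(n)-w(n)|\le1/100$ for all aligned $n$. Then the averages $\Pi(N)^{-1}\sum_{n\le N}\pi(n)c(n)$ do not converge.
\end{lemma}
\begin{proof}
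Outside an event of probability at most $\sum_jR_j^2/(2r_j)=2^{-9}$, the indices $i_1,\ldots,i_R$ are distinct within every block. Assume this is so, and let $n=Z_j+mG_j$ with $m\in[M_j]$.

We claim that $n$ is aligned and that $w(n)=W_j$. In the expression for $n$ as a combination of places, the coefficient of any $g\in\mc G$ is either 0 or a single sample $v_a$. It is thus congruent to 0 or 1 modulo $p_g$. All higher places are multiples of $p_gg$, and by Fact \ref{fact:places} the lower places contribute at most $\epsilon_gg$. Each sample $v_a$ in the first $j$ blocks appears at exactly one place, and the claim follows.

Now let $m\in[M_j]$ be uniform and independent of the blocks. By the claim,
$$
\E\,|c(Z_j+mG_j)-W_j|\le\frac1{100}+2^{-8}<\frac1{50}.
$$
At time $N_j=(M_j+1)G_j$, stage $j$ is complete and stage $j+1$ has not begun. The earlier stages have mass $O(M_{j-1}M_{j-2})=o(\Pi(N_j))$. Hence
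$$
\frac1{\Pi(N_j)}\sum_{n\le N_j}\pi(n)c(n)=\E\big[(1+(-1)^j\Re W_j)\,c(Z_j+mG_j)\big]+o(1).
$$
The real part of this expectation is within $1/25$ of $\E\Re W_j+(-1)^j\E(\Re W_j)^2$, which equals $(-1)^j/2+o(1)$ by (\ref{eqn:moments}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mc A$ from Lemma \ref{lem:rounding}. By Lemma \ref{lem:density} we have $N^{4/5}=o(\Pi(N))$. The case $f_1=f_2=1$ gives $|\mc A\cap[N]|=(1+o(1))\Pi(N)$, so $\mc A$ is infinite. Let $a(1)<a(2)<\cdots$ be its elements. For all commuting $U,V$ and all bounded $f_1,f_2$,
$$
\frac1{|\mc A\cap[N]|}\sum_{a(n)\le N}U^{a(n)}f_1\cdot V^{a(n)}f_2-\frac1{\Pi(N)}\sum_{n\le N}\pi(n)\,U^nf_1\cdot V^nf_2\longrightarrow0\qquad\text{in }L^2.
$$
Part 1 for $k_1\ne k_2$ now follows from Lemma \ref{lem:powers converge}. For $k_1=k_2$, use the pair $(k_1,2k_1)$ with the functions $f_1f_2$ and $1$. Part 2 follows from Lemma \ref{lem:corners diverge}, applied to the correlation sequence of Corollary \ref{cor:witness}.

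It remains to bound the growth. Let $n$ be large, and suppose that $G_j/2\le a(n)<G_{j+1}/2$. Since $n\ge\Pi(a(n))/2$, Lemma \ref{lem:density} gives $n\ge M_{j-1}/4$ and $a(n)\le2D_jn$. By (\ref{eqn:M}), we conclude that $a(n)\le n\Theta(n)$.
\end{proof}

\section{Concluding remarks}

The condition $p\nmid k_1k_2(k_2-k_1)$ in Section \ref{sec:counting} cannot be dropped. When two points of a progression are congruent modulo $p$, a higher digit in base $p$ can play the role of the second dimension. This observation gives our second theorem.

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
Run the construction of Section \ref{sec:reduction} with the pair $(1,2)$ and the prime $p_j=3$ for every $j$. The proof of Lemma \ref{lem:powers converge} applies to this pair, and so the resulting sequence is good for $(k_1,k_2)=(1,2)$.

For the pair $(1,3)$, define $\R/\Z$-valued functions on $\Z$ by the finite sums
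$$
\theta_1(x)=\sum_{g\in\mc G}\psi_3(\ell_g(x)),\qquad
\theta_2(x)=\sum_{g\in\mc G}\frac{\ell_g(x)}9\,\ind_{\ell_g(x)\equiv-1\ (\mathrm{mod}\ 3)}.
$$
Let $x$ be central and let $n$ be aligned. By Proposition \ref{prop:central}, the term of $\theta_1(x+n)-\theta_1(x)$ indexed by $g$ is $d_g/9-(d_g/3)\ind_{\ell_g(x)\equiv-1}$. The corresponding term of $\theta_2(x+3n)-\theta_2(x)$ is $(d_g/3)\ind_{\ell_g(x)\equiv-1}$ in $\R/\Z$. Thus
$$
e\big(\theta_1(x+n)-\theta_1(x)+\theta_2(x+3n)-\theta_2(x)\big)=w(n).
$$
We repeat the proof of Corollary \ref{cor:witness} with the shift on $((\R/\Z)^2)^\Z$. This produces a transformation $T$ and 1-bounded functions for which $\int f_0\cdot T^nf_1\cdot T^{3n}f_2\,d\mu$ is within $1/100$ of $w(n)$ for all aligned $n$. Lemmas \ref{lem:corners diverge} and \ref{lem:rounding} show that its averages along $a(n)$ diverge.
\end{proof}

Both theorems concern averages of two functions. We make no claim that our sequences are good for three or more powers of a transformation. In fact the proof of Lemma \ref{lem:no identity} cannot extend to four-term progressions, since these detect cubic phases and $3v^2-2v^3\equiv\chi(v)\pmod{p^2}$ whenever $v\equiv0$ or $1\pmod p$.

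\end{document}
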